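\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Bing cells and Milnor's invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a link bounding disjoint embedded Bing cells in the $4$-ball has trivial Milnor invariants, including those with repeated indices. The links defining the cells need only be essential in a weak sense, and no almost-triviality assumption is made. For cells with plumbings such an assumption is necessary, and the one in the literature is not sufficient: the Hopf link bounds cells satisfying it. We prove that the boundary link is homotopically trivial under a corrected assumption, which is sharp for cells of height one.
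\end{abstract}

\maketitle

\section{Introduction}

If the components of a link in $S^3$ bound disjoint embedded disks in $D^4$, then all of its Milnor invariants vanish \cite{Stallings, Casson}. If the disks are disjoint but have self-intersections, the link is still homotopically trivial \cite{Giffen, Goldsmith}. This paper examines both statements with disks replaced by {\em Bing cells}, the handlebodies introduced by Krushkal \cite{K} in connection with the A-B slice problem.

A model Bing cell is built from a $2$-handle by puncturing its core and attaching new $2$-handles along a link $L$ in the solid torus $V$ surrounding each puncture. The operation may be repeated on the new handles. We call the links $L$ the {\em patterns} of the cell. A Bing cell in $D^4$ is allowed to have plumbings, except that pieces attached to different components of one pattern must stay disjoint. Regard $V$ as the standard solid torus in $S^3$, with meridian $\wedge$. Write $L\cup t\wedge$ for the union of $L$ with $t$ parallel copies of the meridian, and set $\widehat L=L\cup\wedge$.

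The main theorem of \cite{K} asserts that a link bounding disjoint Bing cells is homotopically trivial, provided that each pattern is {\em essential and (almost trivial)$^+$}. This means that $\widehat L$ is homotopically essential and that $(L\sm l_i)\cup 2\wedge$ is homotopically trivial for each component $l_i$. Remark 5 after Definition 4.1 of \cite{K} asks whether it is enough for $\widehat L$ to be essential and almost trivial. The answer depends on whether plumbings are present.

Call a pattern {\em nilpotently essential} if either $L\subset S^3$ has a non-zero $\bar\mu$-invariant, or $\wedge$ is non-trivial in some nilpotent quotient of $\pi_1(S^3\sm L)$. This holds whenever $\widehat L$ is homotopically essential. It also holds for many patterns with $\widehat L$ homotopically trivial, for example an unlink with $\wedge=[x_1,[x_1,x_2]]$. Our main result is the following.

\begin{theorem}\label{embedded} {\sl
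Suppose that the components of a link $\Gamma\subset S^3$ bound disjoint embedded model Bing cells in $D^4$, of arbitrary heights, whose patterns are nilpotently essential. Then all Milnor invariants of $\Gamma$, with or without repeated indices, vanish.}
\end{theorem}

In particular, every model cell with essential patterns is {\em robust} in the sense of \cite{K}: disjoint embedded copies of it can only bound homotopically trivial links. With plumbings the situation is different.

\begin{theorem}\label{example} {\sl
For each $k\geq 1$ there is a pattern $L$ with $k+2$ components such that $\widehat L$ is homotopically essential, the links $L$ and $(L\sm l_i)\cup k\wedge$ are homotopically trivial for all $i$, and the following holds. The Hopf link bounds the disjoint union of a self-plumbed $2$-handle and a Bing cell of height one whose only pattern is $L$.}
\end{theorem}

The case $k=1$ answers the question of \cite{K} in the negative. The case $k=2$ satisfies all hypotheses of Theorem 1.1 of \cite{K}, so {\em that theorem is false in the generality stated}. No fixed number of parallel meridians repairs it.

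To state a correct version, give a $2$-handle {\em size} $1$. The size of any other cell is the maximum, over the patterns on its first stage, of the total size of the cells attached to that pattern. For a set $J$ of components of a pattern, let $s(J)$ be the total size of the cells attached to $J$.

\begin{theorem}\label{plumbed} {\sl
Suppose that the components of $\Gamma$ bound disjoint Bing cells in $D^4$, with plumbings. Assume that for each pattern $L$ the link $\widehat L$ is homotopically essential, $L$ is homotopically trivial in $S^3$, and
\begin{equation}\tag{$*$}
(L\sm J)\cup(1+s(J))\wedge\ \text{ is homotopically trivial for all } J\neq\emptyset .
\end{equation}
Then $\Gamma$ is homotopically trivial.}
\end{theorem}

In height one, $(*)$ says that $\widehat L$ becomes trivial when some components of $L$ are traded for the same number of meridians. The condition of \cite{K} is the case $|J|=1$. In this height $(*)$ is sharp for every value of $|J|$: the $k$-th pattern of theorem \ref{example} violates it for a single set $J$, with $|J|=k$, and by a single meridian.

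Condition $(*)$ holds in all heights if the proper sublinks of $L$ are homotopically trivial in $V$. This includes the iterated Bing doubles, so the applications in \cite{K2, FK} are unaffected. Theorems \ref{embedded} and \ref{plumbed} hold, with the same proofs, in any rational homology ball bounded by $S^3$. One intermediate case is not settled here: we do not know whether arbitrary essential patterns suffice when the only plumbings are self-plumbings of handles.

\subsection{Outline of the arguments}
The nilpotent completion of the fundamental group of the complement has one generator for each surface in the cells and one relation for each pattern. Each plumbing adds a commutator relation. The relation for a pattern involves the longitude $y$ of its solid torus, which is an unknown word in the generators. Controlling these words is the main difficulty.

For embedded cells we do not try to compute them. Instead we estimate the dimension of a twisted homology group over a skew field. Counting generators and relations gives a lower bound, and each pattern gives a local upper bound. If all meridians are non-trivial, the two bounds agree, and this forces the meridians of $\Gamma$ to be free. Non-triviality of the meridians is proved by a separate induction.

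With plumbings, $y$ may be a product of meridians of the handles of its own pattern. The powers of $y$ can then cancel the term that makes the pattern essential, and this produces theorem \ref{example}. Monomials with a repeated $y$ are the ones left untreated in the proof of \cite[Lemma 7.6]{K}. Condition $(*)$ excludes the cancellation and allows us to construct a representation detecting $\Gamma$.

\subsection{Related work}
The tree of a Bing cell and the use of Alexander duality to present its complement are due to Krushkal \cite{K}. For embedded cells whose stages are annuli, robustness follows from the link composition lemma \cite{FL, KT}. That re-embedding a handlebody can destroy an obstruction is shown in \cite{K3}. Our examples use band sums as in the relative-slice problem \cite{FL}, and substitute a product of meridians into an Engel word, an idea of Freedman and Krushkal \cite{FK2}. Rank arguments over skew fields go back to \cite{Strebel, COT, CH}; see \cite{JZ} for a related use in free pro-$p$ groups. A disproof of the disk embedding conjecture was recently announced in \cite{OpenAI}. It concerns a different embedding problem and is not used here.

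\subsection{Outline of the paper}
Sections \ref{completions} and \ref{links} contain background on nilpotent completions and on links in the solid torus. Section \ref{cells} gives the presentation of the complement, and section \ref{examples} constructs the examples. Theorem \ref{embedded} is proved in sections \ref{count} and \ref{embedded proof}, and theorem \ref{plumbed} in sections \ref{algebra} and \ref{plumbed proof}.

\section{A presentation of nilpotent completions}\label{completions}

All homology groups have rational coefficients, and $[g,h]=ghg^{-1}h^{-1}$. The Malcev completion of a finitely generated group $\pi$ is denoted $\widehat\pi$, see \cite[Appendix A]{Quillen}. It is a pro-unipotent group over $\Q$. Such groups are equivalent to pronilpotent Lie algebras, and in particular they have unique rational powers. Subgroups, normal closures and presentations are understood in this category.

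Let $F=F(U)$ be the free pro-unipotent group on a finite set $U$. Its elements will be called {\em words}. The Magnus expansion $u\mapsto 1+X_u$ embeds $F$ in the ring of non-commutative power series over $\Q$. Thus a word can be evaluated in any pro-unipotent group, or in $1+\mathfrak n$ for a nilpotent algebra $\mathfrak n$. Elements of a pro-unipotent group are {\em free} if the evaluation map is injective. We will use Nakayama's lemma: finitely many elements normally generate a normal subgroup $R\subset F$ if and only if they span the vector space $R/[F,R]$.

The next lemma is a form of Stallings' theorem \cite{Stallings}. Let $X$ be a connected finite complex and $W\subset X$ a wedge of circles indexed by $U$. A map of a compact connected oriented surface $(\Sigma,\partial\Sigma)\to(X,W)$ gives a relation
\[
\prod [a_i,b_i]\,\prod g_ju_jg_j^{-1}=1,\qquad a_i,b_i,g_j\in\pi_1X,\quad u_j\in\pi_1W.
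\]
Replacing $a_i,b_i,g_j$ by any words representing them gives a {\em relator} of $\Sigma$.

\begin{lemma}\label{stallings} {\sl
Suppose $H_1(X,W)=0$ and $H_2(X,W)$ is spanned by finitely many such surfaces. Then $\widehat\pi_1X$ is the quotient of $F(U)$ by their relators.}
\end{lemma}

{\em Proof.} The map $F\to\widehat\pi_1X$ is onto since it is onto on $H_1$. Let $R$ be its kernel. If the relators do not span $R/[F,R]$, there is a subgroup $R'\subset R$ containing them and $[F,R]$, with $R/R'\cong\Q$. The obstruction to lifting $\pi_1X\to F/R$ to the central extension $F/R'$, compatibly with $\pi_1W\to F/R'$, lies in $H^2(X,W)$. Its value on a surface is the class of the relator in $R/R'$, which is zero. So a lift exists, and it extends to $\widehat\pi_1X$. Then $F\to F/R'$ factors through $F/R$, a contradiction. \qed

\section{Links in $S^3$ and in $S^1\times D^2$}\label{links}

\subsection{Milnor groups}\label{milnor}
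The Milnor group of a link is the quotient of its group in which each meridian commutes with its conjugates. We use the following results of \cite{Milnor1, Milnor2}.

(a) The Milnor group of a homotopically trivial link is the free Milnor group on its meridians. The Magnus expansion, taken modulo monomials with a repeated variable, is injective on this group.

(b) If $K$ is a homotopically trivial link and $l$ is a knot in its complement, then $K\cup l$ is homotopically trivial if and only if $l$ is trivial in the Milnor group of $K$.

(c) All $\bar\mu$-invariants of a link vanish if and only if its meridians are free in the completion of its group. In that case the lower central quotients of the group are free nilpotent.

These facts show that $L$ is nilpotently essential whenever $\widehat L$ is homotopically essential.

\subsection{The words of a pattern}\label{words}
Let $L=(l_1,\ldots,l_n)$ be a framed pattern and $E$ its exterior in $V$. The group $\pi_1E$ contains the meridians $x_j$ and the framed longitudes $l_j$ of $L$, as well as the longitude $y$ and the meridian $\wedge$ of $V$. The classes $x_j,y$ form a basis of $H_1(E)$, and the tori around the $l_j$ span $H_2(E)$. Choose words $l_j(x,y)$ representing the longitudes. By lemma \ref{stallings},
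\[
\widehat\pi_1E=\langle\, x_1,\ldots,x_n,y \mid [x_j,l_j(x,y)],\ j=1,\ldots,n\,\rangle .
\]
A meridional disk of $V$, punctured along $L$, expresses $\wedge$ as a product of conjugates of the $x_j^{\pm1}$. Choosing words for the conjugating elements gives a word $\wedge(x,y)$. The exponent sum $w_j$ of $x_j$ in it is the winding number of $l_j$, and $l_j(1,y)=y^{\pm w_j}$. Since $y$ and $\wedge$ commute in $\pi_1E$,
\begin{equation}\label{torus}
[y,\wedge(x,y)]\ \text{ lies in the normal closure of the words }\ [x_j,l_j(x,y)].
\end{equation}

\begin{lemma}\label{essential} {\sl
Let $L$ be nilpotently essential, and consider a homomorphism from $\pi_1E$ to a pro-unipotent group.

1. If $y$ and $\wedge$ map to $1$, the images of $x_1,\ldots,x_n$ are not free.

2. The images of $x_1,\ldots,x_n,y$ are never free.}
\end{lemma}

{\em Proof.} In part 1 the map factors through $\widehat\pi_1(S^3\sm L)$. If the images of the $x_j$ were free, this group would be free and would inject. By \ref{milnor}(c), the invariants of $L$ would vanish and $\wedge$ would be trivial in all nilpotent quotients, contrary to the assumption.

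If part 2 fails, then $\widehat\pi_1E=F(x,y)$. The element $\wedge$ commutes with $y$, so it is a power of $y$. It also lies in the normal closure of the $x_j$, so it is trivial. Now the projection $F(x,y)\to F(x)$ contradicts part 1. \qed

\smallskip

Consider the expansion $x_j\mapsto 1+X_j$, $y\mapsto 1+Y$. Call a non-constant monomial {\em reduced} if no $X_j$ occurs twice in it. The variable $Y$ may be repeated.

\begin{lemma}\label{monomials} {\sl
Suppose $(L\sm J)\cup t\wedge$ is homotopically trivial. Then a reduced monomial of $\wedge(x,y)$ avoiding all $X_i$, $i\in J$, has degree at least $t$ in $Y$. For $j\notin J$, a reduced monomial of $l_j(x,y)$ avoiding these variables and $X_j$ has degree at least $t+1$ in $Y$.}
\end{lemma}

{\em Proof.} For $\tau\leq t$, map $\pi_1E$ to the Milnor group of $(L\sm J)\cup\tau\wedge$. This is the free Milnor group on the $x_i$, $i\notin J$, and on meridians $z_1,\ldots,z_\tau$ to the copies of $\wedge$. The longitude $y$ maps to $z_1\cdots z_\tau$. By \ref{milnor}(b), $l_j$ becomes trivial modulo $x_j$, and $\wedge$ becomes trivial if $\tau<t$.

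Take a reduced monomial of degree $\tau$ in $Y$, and replace its letters $Y$ by $Z_\tau,\ldots,Z_1$, in this decreasing order. The coefficient of the new monomial after the substitution $1+Y=(1+Z_1)\cdots(1+Z_\tau)$ equals the coefficient of the original one. The lemma follows. \qed

\smallskip

Suppose that $\widehat L$ is homotopically essential and all its proper sublinks are homotopically trivial. Let $f$ be the part of $\wedge(x,y)$ which is multilinear in $X_1,\ldots,X_n$. Let $f_j$ be the part of $l_j(x,y)$ which is multilinear in $Y$ and the $X_i$, $i\neq j$. By \ref{milnor}(a) and (b),
\begin{equation}\label{leading}
f\neq 0,\qquad f_j\neq 0\ \text{ for each } j.
\end{equation}

\section{Bing cells in $4$-space}\label{cells}

\begin{definition}
Let $P$ be a planar surface with boundary $\gamma\cup\alpha_1\cup\ldots\cup\alpha_k$, $k\geq0$. A {\em model Bing cell} with attaching curve $\gamma$ is obtained from $P\times D^2$ by choosing a non-empty framed link in each solid torus $\alpha_i\times D^2$ and attaching a previously constructed model cell to each component. The induction starts with the $2$-handle, $k=0$.
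\end{definition}

This is the definition of \cite{K} with the conditions on the patterns and framings omitted. Given a collection of cells, let $\cS$ be the set of its surfaces, including the cores of the handles, and let $\cB$ be the set of its patterns. These are the vertices of a rooted forest in which the two types alternate. In \cite{K} they are called unmarked and marked, respectively. The roots are the first stages of the cells.

A pattern $b$ lies on a surface $p(b)$, its {\em parent}. We write $j\in b$ if the surface $j$ is attached to a component of $b$, and call $j$ a {\em child} of $b$. For any vertex $v$, let $\cS_v$ be the set of surfaces at or above $v$, and $\cB_v$ the set of patterns strictly above $v$.

Two surfaces are {\em plumbable} if they belong to the same cell and their first common ancestor is a surface. In particular, a surface is plumbable with itself and with every surface above it. A {\em Bing cell in $D^4$} is an embedding of a model cell with finitely many plumbings of plumbable surfaces, meeting $S^3$ in $\gamma\times D^2$. This agrees with \cite[Definition 4.4]{K}.

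\subsection{Meridians and longitudes}\label{setup}
Consider disjoint Bing cells bounded by $\Gamma$. Let $\cX$ be their exterior, and set $G=\widehat\pi_1\cX$. Choose base paths which run through $S^3\sm\Gamma$ and then up the forest, along the normal circle bundles of the surfaces and through the exteriors $E_b$ of the patterns. Each surface $c$ then has a meridian $m_c$ and a push-off $\lambda_c$ of its attaching curve, and each pattern has a longitude $y_b$. With compatible orientations these elements of $\pi_1\cX$ satisfy:

(i) The map $\pi_1E_b\to\pi_1\cX$ sends $x_j, l_j, y,\wedge$ to $m_j,\lambda_j,y_b,m_{p(b)}$.

(ii) $\lambda_c$ is a product of the elements $y_b$ with $p(b)=c$, each taken once, and of conjugates of $m_{c'}^{\pm1}$ for the surfaces $c'$ plumbed with $c$.

(iii) If $c$ is a root, $m_c$ and $\lambda_c$ are a meridian and a longitude of $\Gamma$.

\begin{proposition}\label{presentation} {\sl
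The meridians $m_c$, $c\in\cS$, generate $G$. For any words $\tilde y_b\in F(\cS)$ representing the $y_b$, a set of relators is given by
\[
r_b=m_{p(b)}^{-1}\cdot\wedge_b\big((m_j)_{j\in b},\tilde y_b\big),\qquad b\in\cB,
\]
and by one commutator $[gm_cg^{-1},g'm_{c'}g'^{-1}]$ for each plumbing of $c$ with $c'$.}
\end{proposition}

{\em Proof.} Choose a normal disk to each surface near its attaching curve, and let $\Delta$ be the union of these disks with the base paths. Then $\Delta$ is contractible, and $W=\Delta\cap\cX$ is a wedge of the meridians up to homotopy. Hence $H_i(\cX,W)\cong H_i(\cX\cup\Delta)$ for $i\geq1$.

Up to homotopy, $\cX\cup\Delta$ is the complement of the space $C^\circ$ obtained from the cells by puncturing each surface once. A punctured planar surface retracts onto its boundary together with a tree through the plumbing points. The attaching curve of a child of $b$ is homotopic to a multiple of the core $\alpha_b$ of the solid torus. Thus $(C^\circ,\Gamma)$ is homotopy equivalent to a pair of graphs, and $H_1(C^\circ,\Gamma)$ has a basis consisting of the $\alpha_b$ and one double point loop for each plumbing. By Alexander duality $H_1(\cX,W)=0$, and linking identifies $H_2(\cX,W)$ with the dual of $H_1(C^\circ,\Gamma)$.

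The Clifford torus of a plumbing links its own double point loop once, and links no other basis element. Let $\Sigma_b$ be the punctured meridional disk in $E_b$, with its boundary circles pushed to $W$ along the normal circle bundles. After being capped off in $\Delta$, it links $\alpha_b$ once and does not link the other cores. These surfaces therefore span $H_2(\cX,W)$. Their relators are the ones listed, and lemma \ref{stallings} applies. \qed

\smallskip

The words $\tilde y_b$ will be fixed from now on.

\section{Cells bounded by the Hopf link: proof of theorem \ref{example}}\label{examples}

Let $n=k+2$, and let $l_2,\ldots,l_n$ be an unlink in a ball in $V$. Its complement in $V$ has free fundamental group on $x_2,\ldots,x_n,y$. Write $[a_0,\ldots,a_k,x]$ for $[a_0,[a_1,\ldots,[a_k,x]\ldots]]$, and set
\[
u=[\underbrace{y,\ldots,y}_{k+1},x_2],\qquad v=\prod\,[a_0,\ldots,a_k,x_2].
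\]
The product is taken, in any order, over all orderings $(a_0,\ldots,a_k)$ of the $k+1$ letters $y,x_3,\ldots,x_n$. Let $l_1$ be an embedded curve representing $uv^{-1}$, and set $L=(l_1,\ldots,l_n)$.

Both $u$ and $v$ are products of commutators of length $k+2$. Such a commutator is trivial in a free Milnor group on fewer than $k+2$ generators. On exactly $k+2$ generators, its expansion is $1$ plus the iterated bracket of the linear terms of its entries.

\subsection{The pattern}
The link $l_2\cup\ldots\cup l_n\cup t\wedge$ is an unlink, so the following statements can be checked using \ref{milnor}(b).

In the Milnor group on $x_2,\ldots,x_n,y$ we have $u=1$, while the expansion of $v$ contains $YX_3\cdots X_nX_2$ with coefficient $1$. So $\widehat L$ is essential. Setting $y=1$ kills $u$ and $v$, so $L$ is homotopically trivial.

If $J$ contains $l_1$ or $l_2$, then $(L\sm J)\cup t\wedge$ is homotopically trivial for all $t$. For any other non-empty $J$ the word $v$ is killed, and $l_1$ represents $u(x_2,z_1\cdots z_t)$. This is trivial in the Milnor group when $t\leq k$. Thus $L$ has the properties stated in the theorem, and in height one it satisfies $(*)$ for all $J\neq\{l_3,\ldots,l_n\}$.

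\subsection{A band sum}
Take meridians $\wedge,\wedge_3,\ldots,\wedge_n$ just outside $V$. They bound close parallel disks $D,D_3,\ldots,D_n$ which miss the ball containing $l_2,\ldots,l_n$. For each $i\geq3$ join $l_i$ to $\wedge_i$ by a band. Choose the bands disjoint from each other, from $l_1$, and from the interiors of these disks and of the standard disks bounded by $l_2,\ldots,l_n$. Denote the resulting band sums by $l_i'$.

Then $l_2\cup l_3'\cup\ldots\cup l_n'\cup\wedge$ is an unlink. The word of $l_1$ in its complement is read from the intersections with the spanning disks. With suitable orientations of the bands, it is obtained from $uv^{-1}$ by the substitution $y\mapsto yx_3\cdots x_n$. In the Milnor group this substitution does not change $v$, since all new terms have a repeated variable. It takes $u$ to the element with expansion
\[
1+\big(\operatorname{ad}(Y+X_3+\ldots+X_n)\big)^{k+1}X_2 ,
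\]
which is $v$. Hence the link $L'=l_1\cup l_2\cup l_3'\cup\ldots\cup l'_n\cup\wedge$ is homotopically trivial.

\subsection{The cells}
Let $S^3\times[0,3]$ be a collar in $D^4$ with $S^3\times0=\partial D^4$. The core of $V$ and $\wedge$ form the Hopf link. The components of $L'\times 3$ bound disjoint immersed disks in the remaining $4$-ball.

Take $V\times[0,2]$ as the first stage of the cell; it is a thickened annulus. The core of the handle attached to $l_i\times 2$ starts with $l_i\times[2,3]$. For $i\geq3$ add the disk $(D_i\times1)\cup(\wedge_i\times[1,3])$, joined to it by the band at level $3$. Complete each core with the corresponding immersed disk. The second component of the Hopf link bounds $\wedge\times[0,3]$ together with the last immersed disk.

All these disks are pairwise disjoint. For $i\geq 3$ the $i$-th one crosses the first stage annulus once, at level $1$, and this is an allowed plumbing. Since $l_i$ and $\wedge_i$ have linking number zero, the normal Euler number of each disk relative to the zero framing is even. It can be made zero by adding local self-plumbings. This proves theorem \ref{example}. \qed

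\section{A dimension count}\label{count}

Let $Q$ be a finitely generated pro-unipotent group, $\Lambda=\Lambda_Q$ its completed rational group algebra, and $I$ the augmentation ideal. If $Q$ is finite-dimensional, the associated graded ring of $\Lambda$ is the enveloping algebra of a finite-dimensional Lie algebra \cite{Quillen}. So $\Lambda$ is a Noetherian domain and has a skew field of fractions.

In general, let $\cD=\cD_Q$ be the ultraproduct of the skew fields of the lower central quotients of $Q$, over a fixed non-principal ultrafilter. Then $\Lambda$ embeds in $\cD$. Define a left $\cD$-vector space and its elements
\[
\Omega_Q=\cD\otimes_\Lambda I,\qquad dg=1\otimes(g-1),\quad g\in Q.
\]

Suppose $Q=F(U)/R$. The Fox derivatives of a word are defined by $w-1=\sum(\partial_uw)(u-1)$. Let $\partial w\in\Lambda^U$ be the row of their images. The map $\partial$ is additive on $R$, and
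\begin{equation}\label{fox}
\partial(grg^{-1})=g\,\partial r,\qquad \partial[g,r]=(g-1)\,\partial r\qquad (r\in R).
\end{equation}
If $r_1,\ldots,r_k$ normally generate $R$, then $\partial R\subset\sum\Lambda\,\partial r_i$ and $I\cong\Lambda^U/\sum\Lambda\,\partial r_i$. (Here and below, the submodules that occur are continuous images of linearly compact spaces, so they are closed.) In particular,
\begin{equation}\label{lower}
\dim\Omega_Q\geq |U|-k,
\end{equation}
with equality if and only if the rows $\partial r_i$ are independent over $\cD$.

\begin{lemma}\label{skew} {\sl
1. If $g\neq1$ then $dg\neq0$. If $g$ is a word in $g_1,\ldots,g_k$, then $dg$ is in the span of the $dg_i$.

2. If $dg_1,\ldots,dg_k$ are independent, then $g_1,\ldots,g_k$ are free.

3. Let $Q\to Q'$ be onto. If the images of some rows over $\Lambda_Q$ are independent over $\cD_{Q'}$, then the rows are independent over $\cD_Q$.}
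\end{lemma}

{\em Proof.} The multiplication map $\Omega_Q\to\cD$ sends $dg$ to $g-1$. Together with the definition of Fox derivatives this gives part 1.

For part 2, suppose that a non-zero power series $h$ vanishes under $X_i\mapsto g_i-1$, and choose $h$ of the least order. Write $h=\sum h_iX_i$. Then $\sum h_i(g-1)\,dg_i=0$, so each $h_i$ vanishes under the same substitution. One of them is non-zero and has smaller order, a contradiction.

In part 3, the definition of $\cD$ reduces the problem to finite-dimensional groups. By induction we may assume that the kernel is central and one-dimensional. Then $\Lambda_{Q'}=\Lambda_Q/t\Lambda_Q$ for a central element $t\in I$. Given a dependence over $\cD_Q$, clear the denominators and divide by the largest possible power of $t$. The result reduces to a non-trivial dependence over $\Lambda_{Q'}$. \qed

\smallskip

For the rest of this section and in the next one, the cells are embedded and their patterns are nilpotently essential. For $U\subset\cS$, let $G[U]$ be the quotient of $G$ by all $m_c$ with $c\notin U$. It is presented by the generators in $U$ and the images of the relators, which are still denoted $r_b$.

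\begin{lemma}\label{upper} {\sl
Let $Q$ be a quotient of $G$.

1. For each pattern $b$, the elements $dy_b$ and $dm_j$, $j\in b$, span a subspace $\Omega_b\subset\Omega_Q$ of dimension at most $|b|$, the number of components of $b$.

2. Suppose all meridians in $\cS_c$ are non-trivial in $Q$. Then modulo $dm_c$ the elements $dm_{c'}$, $c'\in\cS_c$, span a space of dimension at most $|\cS_c|-|\cB_c|-1$.}
\end{lemma}

{\em Proof.} Part 1 follows from lemmas \ref{essential}(2) and \ref{skew}(2). For part 2, start with the line through $dm_c$ and add the subspaces $\Omega_b$, $b\in\cB_c$, from the bottom up. Since $m_{p(b)}$ is a word in $y_b$ and the $m_j$, the subspace $\Omega_b$ contains $dm_{p(b)}$. This vector is non-zero and is already present. So the dimension grows by at most $|b|-1$. Finally, $\sum_{b\in\cB_c}(|b|-1)=|\cS_c|-|\cB_c|-1$. \qed

\begin{lemma}\label{free} {\sl
Let $c_1,\ldots,c_n$ be surfaces, none above another. Set $U=\bigcup\cS_{c_i}$ and $B=\bigcup\cB_{c_i}$. Suppose that $G[U]$ is presented by the relators $r_b$, $b\in B$, and that all meridians in $U$ are non-trivial in $G[U]$. Then $m_{c_1},\ldots,m_{c_n}$ are free in $G[U]$, and the rows $\partial r_b$, $b\in B$, are independent.}
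\end{lemma}

{\em Proof.} Let $\delta\leq n$ be the dimension of the span of the $dm_{c_i}$. By (\ref{lower}) and lemma \ref{upper},
\[
|U|-|B|\ \leq\ \dim\Omega_{G[U]}\ \leq\ \delta+|U|-|B|-n .
\]
So $\delta=n$ and both inequalities are equalities. Now apply lemma \ref{skew}(2). \qed

\section{Embedded cells: proof of theorem \ref{embedded}}\label{embedded proof}

It remains to show that the meridians are non-trivial. If a pattern has a component with non-zero winding number, delete its other components together with the cells attached to them. The new pattern is still nilpotently essential. We may therefore assume that each pattern is either {\em null}, meaning that all winding numbers vanish, or {\em winding}, meaning that it is a knot with winding number $w\neq0$.

Let $b$ be a winding pattern with child $j$. The meridian $m_{p(b)}$ is a product of conjugates of $m_j^{\pm1}$ with exponent sum $w$. So it is congruent to $m_j^w$ modulo any term of the lower central series following one that contains $m_j$. Thus in every quotient of $G$,
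\begin{equation}\label{winding}
m_{p(b)}=1\iff m_j=1,\quad\text{and in this case }\ \lambda_j=y_b^{\pm w}.
\end{equation}
Call a surface {\em primary} if it is a root or a child of a null pattern. The {\em cluster} of a primary surface $c$ consists of $c$ and the surfaces reached from it by going up through winding patterns only. The clusters partition $\cS$. In any quotient of $G$, either all meridians of a cluster are trivial or none are.

\begin{proposition}\label{nontrivial} {\sl
If $c$ is primary, then $m_c\neq1$ in $G[\cS_c]$.}
\end{proposition}

{\em Proof.} Assume inductively that this holds for the primary surfaces above $c$. Suppose that $m_c=1$ in $G[\cS_c]$. Then also $\lambda_c=1$ in this group. For a root this follows from \ref{setup}(iii), since all meridians of $\Gamma$ are trivial. Otherwise it follows from \ref{setup}(i), since the winding number of $c$ is zero. Let $\mathcal O$ be the set of null patterns whose parent is in the cluster of $c$.

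{\sl Step 1: a redundant relator.} Write $G[\cS_c]=F/R$ with $F=F(\cS_c)$. The relators are the $r_b$, $b\in\cB_c$, and one more if $c$ is not a root. The extra relator is a product of conjugates of $m_c^{\pm1}$ with exponent sum zero. It lies in $[F,R]$, because $m_c\in R$. Hence in the vector space $R/[F,R]$,
\begin{equation}\label{dependence}
m_c=\sum_{b\in\cB_c}a_b\,r_b,\qquad a_b\in\Q.
\end{equation}
Define $\chi\colon F\to\Q$ by $\chi(m_c)=1$, by $\chi(m_j)=\chi(m_{p(b)})/w$ across each winding pattern of the cluster, and by zero on the other generators. Then $\chi(r_b)=0$ for all $b\in\cB_c\sm\mathcal O$. So $a_{b_1}\neq0$ for some $b_1\in\mathcal O$.

Let $U$ be a union of sets $\cS_b$, $b\in\mathcal O$, which includes $\cS_{b_1}$. When the generators outside $U$ are killed, the left side of (\ref{dependence}) becomes zero. By Nakayama's lemma, $r_{b_1}$ may be omitted from the presentation of $G[U]$. Moreover, all meridians in $U$ are non-trivial in $G[U]$. Indeed, $G[U]$ maps onto $G[\cS_{c'}]$ for each primary $c'\in U$, so the inductive assumption and (\ref{winding}) apply.

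{\sl Step 2: a second pattern.} Set $Q_1=G[\cS_{b_1}]$. Its relators are the $r_b$, $b\in\cB_{b_1}$. By lemma \ref{free} their rows are independent, and the meridians $m_j$, $j\in b_1$, are free in $Q_1$. The meridian of the solid torus of $b_1$ maps to $m_{p(b_1)}=1$. So $y_{b_1}\neq1$ in $Q_1$, by lemma \ref{essential}(1).

Suppose that $y_b=1$ in $Q_1$ for all other $b\in\mathcal O$. Going down the cluster and using \ref{setup}(ii) and (\ref{winding}), we find that $\lambda_c$ is a non-zero rational power of $y_{b_1}$. This is impossible since $\lambda_c=1$. Hence there is a pattern $b_2\in\mathcal O$, $b_2\neq b_1$, such that
\begin{equation}\label{second}
y_{b_2}\neq1\ \text{ in }Q_1 .
\end{equation}

{\sl Step 3: independence of the relators.} Set $U=\cS_{b_1}\cup\cS_{b_2}$ and $Q_2=G[U]$. By step 1, this group is presented by the relators $r_b$ with $b\in\cB_{b_1}\cup\cB_{b_2}\cup\{b_2\}$. Put $e_i=|\cS_{b_i}|-|\cB_{b_i}|$. The number of generators minus the number of relators is $e_1+e_2-1$.

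Let $\Omega'\subset\Omega_{Q_2}$ be spanned by $dy_{b_2}$ and the $dm_{c'}$, $c'\in\cS_{b_2}$. Lemma \ref{upper} gives
\[
\dim\Omega'\leq|b_2|+\sum_{j\in b_2}\big(|\cS_j|-|\cB_j|-1\big)=e_2 .
\]
The quotient $\Omega_{Q_2}/\Omega'$ is spanned by the $dm_{c'}$, $c'\in\cS_{b_1}$. These satisfy the linear relations given by the rows $\partial r_b$, $b\in\cB_{b_1}$, and $\partial\tilde y_{b_2}$, restricted to the columns in $\cS_{b_1}$. The images of these rows over $\cD_{Q_1}$ are independent: the $\partial r_b$ are independent by step 2, and $dy_{b_2}\neq0$ in $\Omega_{Q_1}$ by (\ref{second}). By lemma \ref{skew}(3) they are independent over $\cD_{Q_2}$, so $\dim(\Omega_{Q_2}/\Omega')\leq e_1-1$.

Thus equality holds in (\ref{lower}), and the rows of the relators of $Q_2$ are independent.

{\sl Step 4: an identity among the relators.} Now write $Q_2=F/R$ with $F=F(U)$. Let $N\subset F$ be the normal closure of the generators in $\cS_{b_2}$. Let $K$ be the normal subgroup generated by $[N,R]$ and the $r_b$, $b\in\cB_{b_2}$. We claim that for each $j\in\cS_{b_2}$ the generator $m_j$ commutes modulo $K$ with every word representing $\lambda_j$. Since $[m_j,R]\subset K$, it is enough to check this for one such word.

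For a handle, the trivial word will do. Suppose that the claim holds for the children of a pattern $b$. Then (\ref{torus}) and \ref{setup}(i) give
\begin{equation}\label{identity}
[\tilde y_b,\wedge_b(m,\tilde y_b)]\in K.
\end{equation}
If $b\in\cB_{b_2}$, then $\wedge_b(m,\tilde y_b)\equiv m_{p(b)}$ modulo $K$, so $m_{p(b)}$ commutes with $\tilde y_b$ modulo $K$. By \ref{setup}(ii), the longitude of a surface is represented by the product of the words $\tilde y_b$ of its patterns. The claim follows by induction from the top down.

Therefore (\ref{identity}) holds for $b_2$. As $m_{p(b_2)}$ has been killed, it reads $[\tilde y_{b_2},r_{b_2}]\in K$. Let $\mathfrak k$ be the kernel of $\Lambda_{Q_2}\to\Lambda_{Q_1}$. The group $N$ maps trivially to $Q_1$, so (\ref{fox}) gives
\[
(y_{b_2}-1)\,\partial r_{b_2}\ \in\ \partial K\ \subset\ \mathfrak k\,\partial r_{b_2}+\sum_{b\in\cB_{b_1}\cup\cB_{b_2}}\Lambda_{Q_2}\,\partial r_b .
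\]
By step 3, $y_{b_2}-1\in\mathfrak k$. This contradicts (\ref{second}) and proves the proposition. \qed

\smallskip

{\em Proof of theorem \ref{embedded}.} By proposition \ref{nontrivial} and (\ref{winding}), all meridians are non-trivial in $G$. Apply lemma \ref{free} to the roots. It shows that the meridians of $\Gamma$ are free in $G$, and hence in $\widehat\pi_1(S^3\sm\Gamma)$. The theorem follows from \ref{milnor}(c). \qed

\smallskip

{\bf Remark.} The hypothesis is necessary for the freeness of the meridians. Consider a cell of height one whose patterns are slice links. Embed it by placing the slices in the $2$-handles removed from a standard $2$-handle. Then all $y_b$ are trivial. If one of the patterns is not nilpotently essential, the meridian of the attaching curve is trivial in $G$.

\section{An algebra associated to the cells}\label{algebra}

From now on plumbings are allowed, and the patterns satisfy the hypotheses of theorem \ref{plumbed}. Let $s(c)$ be the size of the cell with first stage $c$, and put $s(b)=\sum_{j\in b}s(j)$. Then $s(p(b))\geq s(b)$. We construct an algebra in which $G$ will be represented. It plays the role of the ring $R[C]$ of \cite{K}.

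\subsection{The coefficient ring}
Let $A$ be the commutative $\Q$-algebra with generators $\epsilon_c$, $c\in\cS$, and relations
\[
\epsilon_c\epsilon_{c'}=0\quad(c,c'\text{ plumbable}),\qquad \prod_{j\in b}\epsilon_j=\epsilon_{p(b)}\quad(b\in\cB).
\]
Distinct children of $b$ are not plumbable, and a surface is plumbable with $p(b)$ if and only if it is plumbable with some child of $b$. So the second relation preserves the property that a monomial has no plumbable pair of factors. Different patterns have disjoint sets of children. It follows that $A$ has a basis consisting of the monomials which have no plumbable pair of factors and are not divisible by any $\prod_{j\in b}\epsilon_j$.

The {\em degree} of a basis monomial is the sum of the sizes of its factors. Let $A^q$ be the span of those of degree at least $q$. This is a finite multiplicative filtration, and $A/A^1=\Q$. Let $\fa_c$ be the ideal generated by the $\epsilon_{c'}$ with $c'$ plumbable with $c$. It is spanned by the basis monomials annihilated by $\epsilon_c$.

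For every proper subset $J$ of the children of $b$ we have
\begin{equation}\label{pigeonhole}
\Big(\prod_{i\in b\sm J}\epsilon_i\Big)\cdot(\fa_{p(b)})^{s(J)+1}=0 .
\end{equation}
Indeed, a surface which is plumbable with $p(b)$, but with no $i\in b\sm J$, lies in $\cS_j$ for some $j\in J$. By induction on the height, $\cS_j$ contains at most $s(j)$ pairwise non-plumbable surfaces.

\subsection{The relations}
In the free algebra $A\langle M_c:c\in\cS\rangle$ make the substitution
\[
m_c\longmapsto 1+\epsilon_cM_c,
\]
and let $1+Y_b$ be the value of the word $\tilde y_b$. Let $\Phi_b$ be the sum of the reduced terms in the expansion of $\wedge_b(x,y)$ which contain all the $X_j$. Let $\Psi_b$ be the sum of the other reduced terms. The coefficients of $Y_b$ lie in the nilpotent ideal $A^1$, so we can define
\[
\rho_b=\Phi_b\big((M_j)_{j\in b},Y_b\big)-M_{p(b)},\qquad \cR=A\langle M_c\rangle/(\rho_b:b\in\cB).
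\]
Since $\epsilon_j^2=0$ and $\prod_{j\in b}\epsilon_j=\epsilon_{p(b)}$, the following holds in $\cR$:
\begin{equation}\label{error}
\wedge_b(m,\tilde y_b)-m_{p(b)}=\Psi_b\big((\epsilon_jM_j)_{j\in b},Y_b\big).
\end{equation}

Order the letters $M_c$ so that each surface follows those below it. Order the monomials in these letters first by length and then lexicographically. Modulo $A^1$ we have $\rho_b=f(M)-M_{p(b)}$, where $f\neq0$ is the polynomial (\ref{leading}) of the pattern. Its leading monomial $u_b$ is a product of the letters $M_j$, $j\in b$, each taken once. Call a monomial {\em normal} if it contains no $u_b$ as a subword. The next statement is an instance of the diamond lemma \cite{Bergman}.

\begin{lemma}\label{normal} {\sl
The normal monomials form an $A$-basis of $\cR$. Modulo $\fa_c$, the normal form of any $Y_b$ involves only non-empty monomials in letters that are not plumbable with $c$.}
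\end{lemma}

{\em Proof.} Two occurrences of the monomials $u_b$ cannot overlap. So each non-normal monomial is uniquely of the form $gu_bh$ with $h$ normal. By triangularity, the normal monomials and the elements $g\rho_bh$ with $h$ normal form a basis of the free algebra modulo $A^1$. Since $A^1$ is nilpotent, they form an $A$-basis.

The span of these elements $g\rho_bh$ is a left ideal. It contains $\rho_bh$ for every $h$, as one sees by expanding $h$ in the basis. Hence it is the two-sided ideal generated by the $\rho_b$. This proves the first statement.

Modulo $\fa_c$, all the elements $Y_b$ involve only letters not plumbable with $c$. If the children of a pattern $b'$ are such letters, then so is $p(b')$, and $\rho_{b'}$ involves only such letters modulo $\fa_c$. So reduction to normal form introduces no other letters. It introduces no constant terms either, since the $\rho_{b'}$ have none. \qed

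\section{Cells with plumbings: proof of theorem \ref{plumbed}}\label{plumbed proof}

\begin{proposition}\label{representation} {\sl
The substitution $m_c\mapsto1+\epsilon_cM_c$ defines a homomorphism from $G$ to the group of units of $\cR$.}
\end{proposition}

{\em Proof.} Every conjugate of $m_c$ lies in $1+\epsilon_c\cR$, so the relators coming from plumbings are satisfied. For the relators $r_b$ we have to show that the right side of (\ref{error}) vanishes. We prove by induction on $\nu$ that
\begin{equation}\label{induction}
Y_b\in\big(\fa_{p(b)}+A^{\nu-s(b)}\big)\cR\qquad\text{for all } b\in\cB,
\end{equation}
where $A^q=A$ for $q\leq0$. This is clear for $\nu=1$.

Assume (\ref{induction}). Using the basis of $A$, write $Y_b=Y'+Y''$, where $Y'$ collects the terms whose basis monomial lies in $\fa_{p(b)}$. Both summands are in $A^1\cR$, and $Y''\in A^{\nu-s(b)}\cR$.

{\sl Step 1: the relators hold modulo $A^\nu$.} Consider a monomial of $\Psi_b$, and let $J$ be the set of components whose variables it omits. This is a non-empty proper subset. By $(*)$ and lemma \ref{monomials}, the monomial has degree $t\geq s(J)+1$ in $Y$. Substitute $Y'+Y''$ for $Y$ and expand. By (\ref{pigeonhole}), each non-zero term has at least one factor $Y''$. So it lies in filtration at least
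\[
\big(s(b)-s(J)\big)+(t-1)+\big(\nu-s(b)\big)\ \geq\ \nu .
\]
Thus the substitution defines a homomorphism from $G$ to the units of $\cR/A^\nu\cR$.

{\sl Step 2: the longitudes.} We prove (\ref{induction}) for $\nu+1$ by induction on $b$ from the top down. Put $q=\nu-s(b)$. There is nothing to prove if $q\leq0$, so let $q\geq1$. Choose a child $j\in b$, and work modulo the ideal
\[
\mathcal I=\big(\fa_j+A^{\nu+1-s(j)}\big)\cR .
\]
This ideal contains $A^\nu\cR$, so the relations of $G$ hold modulo $\mathcal I$.

Each pattern $b'$ with parent $j$ has $s(b')\leq s(j)$, so $Y_{b'}\in\mathcal I$ by the downward induction. The meridians of the surfaces plumbed with $j$ are also trivial modulo $\mathcal I$. Therefore \ref{setup}(i) and (ii) give $l_j(m,\tilde y_b)\equiv1$.

Now expand the word $l_j$. Monomials which are not reduced, or which contain $X_j$, contribute nothing modulo $\mathcal I$. Consider any other monomial. Let $J$ be the set of components different from $j$ that it omits, and $t$ its degree in $Y$. If $J\neq\emptyset$, then $t\geq s(J)+2$ by $(*)$ and lemma \ref{monomials}. If $J=\emptyset$, then $t\geq1$ because $L$ is homotopically trivial, and the terms with $t=1$ form the polynomial $f_j$ of (\ref{leading}).

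By (\ref{pigeonhole}), the terms with no factor $Y''$ are annihilated by $\epsilon_j$ and lie in $\fa_j\cR$. The remaining terms with $t\geq s(J)+2$ lie in filtration at least
\[
\big(s(b)-s(j)-s(J)\big)+(t-1)+q\ \geq\ \nu+1-s(j).
\]
Only the contribution of $f_j$ is left, and we conclude that
\begin{equation}\label{last}
\Big(\prod_{i\in b\sm j}\epsilon_i\Big)\, f_j\big((M_i)_{i\in b\sm j},Y''\big)\in\mathcal I .
\end{equation}

Write $Y''=\sum\kappa Z_\kappa$, where $\kappa$ runs over the basis monomials of $A$ outside $\fa_{p(b)}$, and $Z_\kappa$ is a rational combination of normal monomials. By lemma \ref{normal}, these monomials are non-empty and contain no children of $b$. So $f_j(M,Z_\kappa)$ is a combination of normal monomials, since it does not involve $M_j$. It is non-zero whenever $Z_\kappa\neq0$, since $f_j\neq0$.

The products $\kappa\prod_{i\in b\sm j}\epsilon_i$ are distinct basis monomials of $A$ outside $\fa_j$. If $\kappa$ has degree $q$, the product has degree $\nu-s(j)$. Hence (\ref{last}) forces $Z_\kappa=0$ for all $\kappa$ of degree $q$. That is, $Y''\in A^{q+1}\cR$, which completes the induction.

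For large $\nu$ we have $A^\nu=0$, and step 1 proves the proposition. \qed

\smallskip

{\em Proof of theorem \ref{plumbed}.} Suppose that $\Gamma$ is homotopically essential. After discarding some components and their cells, we may assume that all its proper sublinks are homotopically trivial. Number the roots $1,\ldots,n$, and let $\lambda$ be a word in $m_1,\ldots,m_n$ representing the last longitude of $\Gamma$.

Modulo $X_n$ and the monomials with a repeated variable, the expansion of $\lambda$ is $1+h$, where $h\neq0$ is multilinear in $X_1,\ldots,X_{n-1}$, by \ref{milnor}. The elements $m_n$ and $\lambda$ commute in $\widehat\pi_1(S^3\sm\Gamma)$, and hence in $G$. Proposition \ref{representation} then gives the equation
\[
\epsilon_1\cdots\epsilon_n\,\big(M_n\,h(M_1,\ldots,M_{n-1})-h(M_1,\ldots,M_{n-1})\,M_n\big)=0
\]
in $\cR$. But $\epsilon_1\cdots\epsilon_n$ is a basis element of $A$, and all monomials in the letters of the roots are normal. So the left side is non-zero by lemma \ref{normal}. This contradiction proves the theorem. \qed

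\end{document}
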